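\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\erf}{erf}
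\DeclareMathOperator{\Cov}{Cov}

\title[Uniformly sharp approximations for the open ASEP]{Uniformly sharp approximations for the stationary measures of the open ASEP: The high and low density phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the high density phase, the stationary measure of the open asymmetric simple exclusion process (ASEP) is close to a Bernoulli product measure once the first $m$ sites are discarded. We determine the best total variation bound that holds for all system sizes, up to an absolute constant factor. The result covers every asymmetry, all boundary rates in this phase, and every $m$. In particular, it removes Liggett's condition from a theorem of Schmid and Yang and identifies its optimal exponent. For weak asymmetry we find a spatial cutoff with a Gaussian profile, at a distance of order $(1-q)^{-1}\log(1-q)^{-1}$ from the boundary. This disproves a conjecture of Nestoridi and Schmid and gives its corrected form.
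\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open ASEP describes particles that are driven through a finite segment between two reservoirs. In its high density phase, the right reservoir fixes the bulk density, and the left reservoir only creates a boundary layer. This paper asks how far that layer can be detected by an observer who sees the whole configuration to its right.

Schmid and Yang \cite{SY1} proved that the stationary measure on the sites beyond $m$ is exponentially close in $m$ to a product measure, uniformly in the system size. Their theorem treats the shock region and requires Liggett's condition on the boundary rates. The fan region is treated, for general rates, in \cite[Theorem 1.6]{SY3}. Two questions are raised in \cite{SY1}: whether Liggett's condition can be dropped, and what the optimal exponent is. Moreover, the constants in these results depend on the jump rates in an unspecified way. They therefore give no information when the rates vary with the system size, as they do for weak asymmetry or near a phase boundary.

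We determine the optimal bound as a function of $m$ and of all five rates, up to a factor that depends on nothing. The estimate remains sharp near the coexistence line, near the maximal current phase, and as the asymmetry vanishes.

\subsection{The open ASEP}

Write $\iv{m}{n}=[m,n]\cap\mathbb Z$. The open ASEP is a Markov chain on configurations $\tau\in\{0,1\}^N$. Particles jump to vacant neighboring sites, at rate $1$ to the right and at rate $q\in[0,1)$ to the left. They enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$, and they leave and enter at site $N$ at rates $\beta>0$ and $\delta\geq0$. Put $\eps=1-q$. The boundary rates can be written uniquely as
\begin{equation}\label{eq:rates}
\alpha=\frac{\eps}{(1+a)(1+c)},\qquad \gamma=-ac\alpha,\qquad \beta=\frac{\eps}{(1+b)(1+d)},\qquad \delta=-bd\beta,
\end{equation}
with $a,b\ge0$ and $c,d\in(-1,0]$. Liggett's condition is the case $c=d=-q$. We denote the stationary measure by $\mu_N=\mu_N^{(a,b,c,d)}$.

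The \emph{high density phase} is $b>\max(1,a)$. It meets both the \emph{shock region} $ab>1$ and the \emph{fan region} $ab<1$. The particle-hole map $\tau_i\mapsto1-\tau_{N+1-i}$ sends $\mu_N^{(a,b,c,d)}$ to $\mu_N^{(b,a,d,c)}$. Hence each result below has a counterpart in the low density phase $a>\max(1,b)$, which we do not state separately.

Let $w_x=2+x+x^{-1}$, and set
\[
w=w_b,\qquad \rho=\frac{b}{1+b},\qquad \chi=\rho(1-\rho)=\frac1w,\qquad v=2\rho-1 .
\]
Let $\nu$ be the Bernoulli product measure of density $\rho$, on a set of sites that will be clear from the context. We write $\|\cdot\|_I$ for the total variation distance between marginals on $I$. Our object of study is
\[
\cD(m)=\sup_{N>m}\|\mu_N-\nu\|_{\iv{m+1}{N}},\qquad m\ge0 .
\]
This is the smallest possible right side in the approximation theorems of \cite{SY1,SY3}.

Throughout, $f\lesssim g$ means that $f\le Cg$ for an \emph{absolute} constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$. We use the symbols $(z)_k=\prod_{j=0}^{k-1}(1-zq^j)$ and $(z_1,z_2)_k=(z_1)_k(z_2)_k$, and similarly with more arguments.

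\subsection{Statement of the characterization result}

Let $Z_n(a,b,c,d)$ be the partition function of the matrix product ansatz, normalized as in Section~\ref{sec:known}. It is an Askey--Wilson moment and a rational function of the parameters, so it also makes sense for $d>0$.

\begin{theorem}\label{thm:char}
Assume $b>\max(1,a)$. The measures $\mu_N$ converge weakly to a measure $\mu_\infty$ on $\{0,1\}^{\mathbb N}$ that does not depend on $d$. Its density deviation is
\begin{equation}\label{eq:Delta}
\Delta(n):=\rho-\mu_\infty(\tau_{n+1})=\frac{(ab-1)(1-bc)}{(1+b)^2(1-ac)}\cdot\frac{Z_n(a,qb,c,1/b)}{w^n},\qquad n\ge0 .
\end{equation}
Moreover, for each $n\geq0$ there is a probability measure $Q_n$ on $\{0,1\}^n$ such that
\begin{equation}\label{eq:Q}
\mu_\infty\big((\rho-\tau_{n+1})\mathbf 1_{\{(\tau_1,\dots,\tau_n)=\eta\}}\big)=\Delta(n)\,Q_n(\eta)\qquad\text{for all }\eta\in\{0,1\}^n,
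\end{equation}
and $Q_n$ is a convex combination of the marginals on $\iv1n$ of the measures $\mu_M^{(a,qb,c,0)}$, $M\ge n$.
\end{theorem}

The limit $\mu_\infty$ and its description through $d=1/b$ are known; see Section~\ref{sec:related}. The new part is the last assertion, which drives our lower bounds.

\subsection{Approximation of the stationary measure}

Define
\[
\theta=\frac{w_{\max(1,qb)}}{w_b},\qquad \xi=\frac1{1-\theta},\qquad \Xi=\frac{\xi}{\sqrt{1+\chi\xi}} .
\]
The length $\xi$ is of order $1/(v\min(v,\eps))$, and $1/\Xi$ is the smallest change of density that can be detected on $\xi$ independent sites. Let $t_*$ be the largest integer $t\ge0$ with $v\,\Xi\,\theta^t\ge1$, and let $t_*=0$ if there is none. When $qb>\max(1,a)$, we also set
\begin{equation}\label{eq:A}
A=\frac{(ab-1)(1-bc)(q^2b^2-1)}{(1+b)^2(qb-a)(qb-c)} .
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:main}
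For all $q\in[0,1)$, $a\ge0$, $b>\max(1,a)$, $c,d\in(-1,0]$ and $m\ge0$,
\begin{equation}\label{eq:main}
\cD(m)\asymp\cE(m):=\min\big\{1,\ \Xi\,\theta^{t}\,|\Delta(m-t)|\big\},\qquad\text{where } t=\min(m,t_*).
\end{equation}
The implied constants are absolute. The estimate simplifies in the following two cases.
\begin{enumerate}
\item[(i)] If $q<1/3$ or $q^8b<1$, then $\cD(m)\asymp\min\{1,|\Delta(m)|/v\}$.
\item[(ii)] If $q\ge1/3$, $q^8b\ge1$ and $a\le q^4b$, then $\cD(m)\asymp\min\{1,\Xi|A|\theta^m\}$.
\end{enumerate}
\end{theorem}

The shift by $t$ in \eqref{eq:main} accounts for the remaining case, where the asymmetry is weak and the parameters are close to the coexistence line. Specializing to fixed rates answers the two questions from \cite{SY1}.

\begin{corollary}\label{cor:fixed}
Fix any rates with $b>\max(1,a)$ and $ab\neq1$. Then $\cD(m)/|\Delta(m)|$ is bounded away from $0$ and $\infty$, and
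\[
\lim_{m\to\infty}\cD(m)^{1/m}=\frac{w_{\max(1,a,qb)}}{w_b}<1 .
\]
\end{corollary}

The next statement shows that the supremum defining $\cD(m)$ is a limit, and it transfers lower bounds to a given system and window.

\begin{proposition}\label{prop:finite}
Assume $b>\max(1,a)$. For all $0\le m<n\le N$,
\[
\cD(m)-\frac{3}{\eps\chi}\sum_{x\ge n-1}|\Delta(x)|\ \le\ \|\mu_N-\nu\|_{\iv{m+1}{n}}\ \le\ \cD(m).
\]
\end{proposition}

\subsection{Applications to the weakly asymmetric regime}

When $\eps$ is small compared with the distance to the phase boundaries, we obtain the exact profile. Recall that $\erf(x)=2\pi^{-1/2}\int_0^xe^{-y^2}dy$.

\begin{theorem}\label{thm:profile}
Consider a sequence of parameters in the high density phase along which $b$ is bounded and $\eps/\log\big(b/\max(1,a)\big)\to0$. Then
\[
\sup_{m\ge0}\Big|\cD(m)-\erf\Big(\frac{\sigma_m}{2\sqrt2}\Big)\Big|\longrightarrow0,\qquad\text{where }\ \sigma_m=\frac{|A|\,\theta^m}{\sqrt{\chi(1-\theta^2)}} .
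\]
\end{theorem}

\begin{corollary}\label{cor:cutoff}
Fix $a,b,c$ with $b>\max(1,a)$ and $ab\ne1$, and fix $s\in\mathbb R$. Let $q\to1$, with $d$ arbitrary, and let
\[
m=\Big\lfloor\frac{\log(1/\eps)+2s}{2v\eps}\Big\rfloor,\qquad N\ge n\ge\frac{3\log(1/\eps)}{v\eps}.
\]
Then
\[
\|\mu_N-\nu\|_{\iv{m+1}{n}}\longrightarrow\erf\left(\frac{|ab-1|(1-bc)}{4(b-a)(b-c)}\sqrt{\frac v\chi}\;e^{-s}\right).
\]
\end{corollary}

\begin{remark}
Let $\gamma=\delta=0$ and $q=\exp(-c_qN^{-\lambda})$ with $c_q>0$ and $\lambda\in(0,1)$, and keep $a,b,c,d$ fixed. Nestoridi and Schmid \cite[Conjecture 1.7]{NS} conjectured that $\|\mu_N-\nu\|_I\to0$ whenever the interval $I$ is at distance $\gg N^\lambda$ from both ends. By Corollary~\ref{cor:cutoff}, this fails whenever $ab\ne1$: the distance tends to $1$ for $I=\iv{N^\lambda\sqrt{\log N}}{N/2}$. The correct statement is as follows. If $I=\iv{m+1}{n}$ is nonempty and $n\gg N^\lambda\log N$, then $\|\mu_N-\nu\|_I\to0$ if and only if
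\[
\frac{m}{N^\lambda}-\frac{\lambda}{2c_qv}\log N\longrightarrow\infty .
\]
The same logarithmic correction is needed in \cite[Theorem 1.6]{NS}, which concerns the shock region. These statements and their numbers refer to the arXiv version of \cite{NS}.
\end{remark}

\subsection{Related work}\label{sec:related}

Local convergence to product measures goes back to Liggett \cite{Lig}. Total variation results on growing windows were proved in \cite{NS} for $\gamma=\delta=0$, and by Yang \cite{Y} on windows of length up to order $N/\log N$. The closest results to ours are the exponential upper bounds in \cite{SY1,SY3}. The coexistence line itself is studied in \cite{SY2}. The exponent in Corollary~\ref{cor:fixed} appears in Sasamoto's computation of the density profile \cite{Sas} and in the bounds of \cite{Y}.

We use the matrix product ansatz of \cite{DEHP} in the form of a linear functional, as in \cite{MS,BS}, together with its Askey--Wilson evaluation \cite{USW,WWY}. The half-line limit was described in \cite{Gro,SW,BW,Y}. Our shift identities are the bidiagonal relations behind the finite-dimensional representations and shock measures of \cite{MS,JM,Sch}, used here without assuming $abq^j=1$. The idea of comparing general parameters with these special ones is taken from \cite{NS}. In the fan region we use a version of the Enaud--Derrida representation \cite{ED,HY}. The computation in Proposition~\ref{prop:mono} is an instance of the Gallavotti--Cohen symmetry \cite{LS}. Bounding influences by Bessel's inequality, as in Lemma~\ref{lem:upper}, is a standard device for monotone Boolean functions \cite{GS}.

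\subsection{Scope and perspective}

Theorem~\ref{thm:main} settles the order of the size-uniform bound on the whole phase. Two finer questions are not answered here. First, Proposition~\ref{prop:finite} gives a matching lower bound for a single $N$ only when the window extends far enough beyond $m$. For shorter windows the distance can be smaller and can depend on $d$. Second, when $\log(b/\max(1,a))=O(\eps)$, which includes the open KPZ scaling, we obtain the order of $\cD(m)$ but no limit profile.

\subsection{Overview of the proof ideas}

We do not use the Bryc polynomials of \cite{SY1}, which are tied to Liggett's condition. For the upper bound, we show that $d\mu_N/d\nu$ is monotone in the height function. For any such density, the total variation distance is controlled by the one-point functions alone. For the lower bound, we test against a bounded function of the particle count on $\xi$ sites. By \eqref{eq:Q}, it is enough to show that this count is not atypically small under $Q_n$. Since $Q_n$ is a mixture of stationary measures, monotone couplings reduce this to first moments. Exact identities for the shifts $a\mapsto qa$ and $b\mapsto qb$ then provide all the estimates on $\Delta$ that we need, without a uniform analysis of Askey--Wilson integrals.

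\subsection{Outline of the paper}

Theorem~\ref{thm:char} is proved in Section~\ref{sec:char}. Section~\ref{sec:general} contains the general upper and lower bounds and the proof of Proposition~\ref{prop:finite}. Section~\ref{sec:identities} collects identities for $\Delta$. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed} in Section~\ref{sec:main}, and Theorem~\ref{thm:profile} and Corollary~\ref{cor:cutoff} in Section~\ref{sec:profile}.

\section{A characterization of the half-line measure}\label{sec:char}

\subsection{Known facts}\label{sec:known}

The measure $\mu_N$ is continuous in the parameters. By the basic coupling and \eqref{eq:rates}, it is stochastically decreasing in $a$ and increasing in $b$; see \cite[Section 2.1]{Y}. Consequently the current
\begin{equation}\label{eq:current}
J_N=\alpha-(\alpha+\gamma)\mu_N(\tau_1)=(\beta+\delta)\mu_N(\tau_N)-\delta
\end{equation}
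is nonincreasing in $a$. It is positive if $d=0$.

Consider the algebra generated by $\bd,\be$ with the relation $\bd\be-q\be\bd=1-q$. Put $\bD=1+\bd$, $\bE=1+\be$ and $\bC=\bD+\bE$. For $\eta\in\{0,1\}^n$, let $\bX_\eta$ be the word with $\bD$ at the ones and $\bE$ at the zeros of $\eta$. These words span the algebra.

Call the parameters \emph{nonsingular} if $q^jabcd\ne1$ for all $j\ge0$. In that case there is a unique linear functional $\Phi=\Phi_{a,b,c,d}$ with $\Phi(1)=1$ and
\begin{equation}\label{eq:bdry}
\Phi\big((\be+ac\,\bd)u\big)=(a+c)\Phi(u),\qquad \Phi\big(u(\bd+bd\,\be)\big)=(b+d)\Phi(u)\qquad\text{for all }u.
\end{equation}
For parameters as in \eqref{eq:rates}, existence is shown in \cite{MS,USW,BS}. The relations \eqref{eq:bdry} determine $\Phi(\be^{i+1}\bd^j)$ and $\Phi(\be^i\bd^{j+1})$ from terms of lower degree, through a linear system with determinant $1-q^{i+j}abcd$. This gives uniqueness and rational dependence on the parameters. Existence therefore extends to all nonsingular complex parameters.

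Set $Z_N=\Phi(\bC^N)$. The matrix product ansatz \cite{DEHP} gives
\[
\Phi(\bX_\tau)=Z_N\,\mu_N(\tau),\qquad J_NZ_N=\eps Z_{N-1}.
\]
In particular $Z_N\ne0$, and $Z_N>0$ if $d=0$. We also use the asymptotics
\begin{align}
J_N&\longrightarrow \eps/w_{\max(1,a,b)},\label{eq:Jlim}\\
\frac{Z_N(a,b,c,0)}{w_b^N}&\longrightarrow\frac{(b^{-2},ac)_\infty}{(a/b,c/b)_\infty}\qquad\text{if }b>\max(1,a).\label{eq:Zlim}
\end{align}
Both follow from writing $Z_N$ as the integral of $(2+2x)^N$ against the Askey--Wilson signed measure; see \cite{USW} and \cite[Theorem 1.1 and Section 2.2]{WWY}. The limit in \eqref{eq:Zlim} is the mass of the top atom. This representation excludes countably many positive values of $a$. The limit \eqref{eq:Jlim} extends to them by monotonicity in $a$. For \eqref{eq:Zlim}, see the comment after \eqref{eq:Zsum}.

\subsection{Shifting a boundary parameter}

\begin{lemma}\label{lem:shift}
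Let the parameters be nonsingular. If $b\ne0$, put $\Phi'=\Phi_{a,qb,c,d}$ and $K=\frac{(ab-1)(1-bc)}{b(1-abcd)}$. Then
\begin{equation}\label{eq:right}
\Phi(u\bE)=(1+b^{-1})\Phi(u)+K\Phi'(u),\qquad \Phi(u\bD)=(1+b)\Phi(u)-bdK\Phi'(u).
\end{equation}
If $a\ne0$, put $\widetilde\Phi=\Phi_{qa,b,c,d}$ and $\widetilde K=\frac{(ab-1)(1-ad)}{a(1-abcd)}$. Then
\begin{equation}\label{eq:left}
\Phi(\bD u)=(1+a^{-1})\Phi(u)+\widetilde K\widetilde\Phi(u),\qquad \Phi(\bE u)=(1+a)\Phi(u)-ac\widetilde K\widetilde\Phi(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(u)=\Phi(u(\be-b^{-1}))$. The second relation in \eqref{eq:bdry} reads $\Phi(u\bd)=b\Phi(u)-bd\,\Psi(u)$. Hence
\[
\Psi(u\bd)=q\Phi(u\be\bd)+(1-q)\Phi(u)-b^{-1}\Phi(u\bd)=(qb+d)\Psi(u)-qbd\,\Psi(u\be).
\]
So $\Psi$ satisfies \eqref{eq:bdry} with $qb$ in place of $b$, and $\Psi=\Psi(1)\Phi'$ by uniqueness. The first relation in \eqref{eq:bdry} with $u=1$ gives $b^{-1}+\Psi(1)+ac(b-bd\,\Psi(1))=a+c$, that is, $\Psi(1)=K$. This proves \eqref{eq:right}. Reversing words and exchanging $\bd$ with $\be$ gives \eqref{eq:left}.
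\end{proof}

In particular, $\mu_N=\nu$ when $ab=1$. Adding the two identities in \eqref{eq:right} gives
\begin{equation}\label{eq:C}
\Phi(u\bC)=w_b\Phi(u)+(1-bd)K\Phi'(u).
\end{equation}
Write $Z_n'=Z_n(a,qb,c,0)$ and $\bar Z_n=Z_n(a,b,c,0)/w^n$. For $d=0$, \eqref{eq:C} yields
\begin{equation}\label{eq:Zsum}
\bar Z_N=1+\frac{(ab-1)(1-bc)}{bw}\sum_{n<N}\frac{Z_n'}{w^n}.
\end{equation}
Since currents are nonincreasing in $a$, the numbers $Z_n'$ are nondecreasing in $a$. By \eqref{eq:Jlim}, for $b>1$ the series converges locally uniformly in $a\in[0,b)$. This extends \eqref{eq:Zlim} to all such $a$.

\begin{lemma}\label{lem:N}
Let $b>0$, $J=\eps\chi$, $r_N=1-J_N/J$ and $\rho_*=-bd/(1-bd)$. For $N\ge1$,
\begin{equation}\label{eq:rec}
\mu_N=(1-r_N)\,\mu_{N-1}\otimes\ber(\rho)+r_N\,\mu_{N-1}^{(a,qb,c,d)}\otimes\ber(\rho_*).
\end{equation}
If $ab\ge1$, then $J_N\le J$ and the measures $\mu_N\otimes\nu$, $N\ge0$, are stochastically decreasing in $N$. If $ab\le1$, then these measures are stochastically increasing in $N$, and $J_N$ is nonincreasing in $N$.
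\end{lemma}

\begin{proof}
For nonsingular parameters, \eqref{eq:rec} is \eqref{eq:right} divided by $Z_N$. The general case follows by continuity. The current is nonincreasing in $a$ and equals $J$ at $a=1/b$, so $(ab-1)r_N\ge0$. Since $\rho_*\le\rho$, the second measure on the right side of \eqref{eq:rec} is stochastically smaller than the first. This proves the monotonicity of $\mu_N\otimes\nu$. The last claim follows from \eqref{eq:current}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

From now on we assume $b>\max(1,a)$. Put
\[
b_k=q^kb,\qquad \Phi_k=\Phi_{a,b_k,c,1/b},\qquad K_k=\frac{(ab_k-1)(1-b_kc)}{b_k(1-q^kac)} .
\]
These parameters are nonsingular because $ac\le0$. When $q=0$, we only use $K_0$, $\Phi_0$ and $\Phi_1$. Define
\[
G_t(y)=\prod_{j\ge0}\frac1{(1+q^jt)^2-q^jty}=\sum_{n\ge0}g_n(t)y^n,\qquad \cN_k(t)=\frac{(ab_kct)_\infty}{(at,b_kt,ct)_\infty}.
\]
For $k\geq1$ and $0\le t\le1/b$, we have $g_n(t)\ge0$ and $\cN_k(t)>0$. Although the value $d=1/b$ does not correspond to nonnegative rates, the next lemma shows that $\Phi_k$ is a positive mixture of stationary weights.

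\begin{lemma}\label{lem:mix}
For $k\ge1$ and every $u$,
\begin{equation}\label{eq:mix}
\cN_k(1/b)\,\Phi_k(u)=\sum_{n\ge0}g_n(1/b)\,\Phi_{a,b_k,c,0}(u\bC^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_t=\cN_k(t)\Phi_{a,b_k,c,t}$. The relations \eqref{eq:bdry} are symmetric in $b$ and $d$, so \eqref{eq:C} can be applied to the parameter $t$. Multiplying it by $t\cN_k(t)$ gives
\begin{equation}\label{eq:qdiff}
(1+t)^2\Psi_t(u)-t\Psi_t(u\bC)=\Psi_{qt}(u).
\end{equation}
Now let $\Psi_t^\circ(u)=\sum_ng_n(t)\Phi_{a,b_k,c,0}(u\bC^n)$, and fix $R$ with $w_{\max(1,a,b_k)}<R<w$. The function $G_t(y)$ is analytic in a neighborhood of $[0,1/b]\times\{|y|\le R\}$. Moreover,
\[
0\le\Phi_{a,b_k,c,0}(\bX_\eta\bC^n)\le Z_{i+n}(a,b_k,c,0)\qquad\text{for }\eta\in\{0,1\}^i .
\]
By Cauchy's estimate and \eqref{eq:Jlim}, the series $\Psi^\circ_t(u)$ converges to an analytic function of $t$ near $[0,1/b]$. It satisfies \eqref{eq:qdiff} because $((1+t)^2-ty)G_t(y)=G_{qt}(y)$. The function $\Psi_t(u)$ is also analytic near $[0,1/b]$, and $\Psi_0=\Psi_0^\circ$. Since $q^n\ne1$ for $n\ge1$, equation \eqref{eq:qdiff} determines all Taylor coefficients at $t=0$ from the constant one. Hence $\Psi_t=\Psi^\circ_t$ on $[0,1/b]$.
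\end{proof}

For the moment, take the right side of \eqref{eq:Delta} as the definition of $\Delta$. That is, $\Delta(x)=K_0\Phi_1(\bC^x)/w^{x+1}$.

\begin{lemma}\label{lem:ratio}
Let $ab\ne1$. Then $\Delta(x)$ has the sign of $ab-1$. The ratio $\Delta(x+1)/\Delta(x)$ is at least $1/w$, and it converges to $w_{\max(1,a,qb)}/w<1$. It is at least $4/w$ if $qab\ge1$, and it is nondecreasing in $x$ if $qab<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:mix}, $\Phi_1(\bC^x)$ is a positive multiple of $\sum_ng_n(1/b)Z'_{x+n}$. The ratios $Z'_{n+1}/Z'_n$ tend to $w_{\max(1,a,qb)}$ by \eqref{eq:Jlim}. Apply Lemma~\ref{lem:N} to $(a,qb,c,0)$, using continuity if $q=0$. If $qab\ge1$, the ratios are at least $w_{qb}\ge4$. If $qab<1$, they are nondecreasing, and the first one is $Z_1'=2+qb+a+c-qabc\ge1$. These properties pass to the sum; for the monotonicity, we use that sums of log-convex sequences are log-convex.
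\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The limit $\mu_\infty$ exists by Lemma~\ref{lem:N}. Assume first that the parameters are nonsingular. By \eqref{eq:Jlim}, the functionals $u\mapsto\Phi(u\bC^N)/Z_N$ converge. The limit sends $\bX_\eta$ to $w^n\mu_\infty((\tau_1,\dots,\tau_n)=\eta)$. It satisfies the first relation in \eqref{eq:bdry}, and appending $\bC$ on the right multiplies it by $w$. The latter property is the second relation in \eqref{eq:bdry} with $d=1/b$. Hence the limit is $\Phi_0$. By \eqref{eq:right},
\[
\Phi_0\big(u(\rho\bC-\bD)\big)=K_0\Phi_1(u).
\]
This gives \eqref{eq:Delta} and \eqref{eq:Q} with $Q_n(\eta)=\Phi_1(\bX_\eta)/\Phi_1(\bC^n)$. By Lemma~\ref{lem:mix}, $Q_n$ is a mixture of the stated form.

For $j\ge2$, the currents $J_j$ and $J$ are the means of $\tau_{j-1}(1-\tau_j)-q\tau_j(1-\tau_{j-1})$ under $\mu_j$ and $\nu$. This function is $1$-Lipschitz in each variable, and $\mu_j$ lies stochastically between $\nu$ and $\mu_\infty$. Hence $|J_j-J|\le|\Delta(j-2)|+|\Delta(j-1)|$, and \eqref{eq:rec} gives
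\begin{equation}\label{eq:Nerror}
\|\mu_N-\mu_\infty\|_{\iv1N}\le\sum_{j>N}|r_j|\le\frac2{\eps\chi}\sum_{x\ge N-1}|\Delta(x)| .
\end{equation}
Neither $\mu_\infty$ nor $\Delta$ depends on $d$, so \eqref{eq:Nerror} extends to singular $d$ by continuity. Its right side tends to $0$ by Lemma~\ref{lem:ratio}, which completes the proof.
\end{proof}

All remaining claims are trivial when $ab=1$, so we prove them for $ab\ne1$.

\section{General bounds on the total variation distance}\label{sec:general}

\subsection{Monotonicity of the density}

Write $\tau\preceq\tau'$ if $\sum_{i\le k}\tau_i\le\sum_{i\le k}\tau'_i$ for all $k$. A configuration goes up in this order when a particle is added or moved to the left.

\begin{proposition}\label{prop:mono}
The density $d\mu_N/d\nu$ is nondecreasing for $\preceq$ if $ab<1$, and nonincreasing if $ab>1$. The same holds for the marginals of $\mu_N$ and $\mu_\infty$ on any finite interval.
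\end{proposition}

\begin{proof}
By continuity we may assume $a>0$. Let $L^*$ be the adjoint of the generator in $L^2(\nu)$, so that $d\mu_N/d\nu=\lim_{t\to\infty}e^{tL^*}1$.

Consider an auxiliary exclusion process with jump rate $1$ to the left and $q$ to the right. At site $N$, particles enter at rate $b\beta$ and leave at rate $\delta/b$. At site $1$, they enter at rate $-c\alpha$ and leave at rate $a\alpha$. The off-diagonal entries of $L^*$ agree with these rates, except at site $1$, where they are
\[
b\gamma=(ab)(-c\alpha)\qquad\text{and}\qquad \alpha/b=(ab)^{-1}a\alpha .
\]
On the diagonal, $L^*$ exceeds the auxiliary generator by
\[
\eps(\tau_N-\tau_1)+\eps(\rho-\tau_N)+\eps\Big(\tau_1-\frac1{1+a}\Big).
\]
The three terms come from the bulk, the right boundary and the left boundary, and their sum does not depend on $\tau$. Therefore $e^{tL^*}1(\tau)$ is a positive multiple of $\E_\tau[(ab)^{I_t}]$, where $I_t$ is the net number of particles that entered the auxiliary process at site $1$ by time $t$.

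Define the height function $h_t(k)=\sum_{i\le k}\tau_i(t)-I_t$ for $k\in\iv0N$. Each transition changes one height by one. The basic coupling preserves the order of two height functions. Indeed, where they touch, an upward move that is possible for the lower one is possible for the upper one, and a downward move that is possible for the upper one is possible for the lower one. Thus $\tau\preceq\tau'$ implies $h_t(0)\le h'_t(0)$, that is, $I_t\ge I_t'$. This proves the first claim. The property is preserved by integrating out the sites outside an interval, and by limits.
\end{proof}

In particular, $|\Delta(x)|$ is nonincreasing in $x$.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By Proposition~\ref{prop:mono}, the distance $\|\mu_N-\nu\|_{\iv{m+1}{N}}$ is attained on a coordinatewise monotone event $B$. Lemma~\ref{lem:N} gives $|\mu_N(B)-\nu(B)|\le|\mu_\infty(B)-\nu(B)|$. Together with weak convergence, this shows that
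\begin{equation}\label{eq:Dinf}
\cD(m)=\lim_{N\to\infty}\|\mu_N-\nu\|_{\iv{m+1}{N}}=\|\mu_\infty-\nu\|_{\{m+1,m+2,\dots\}} .
\end{equation}
Let $P_n$ be the marginal of $\mu_\infty$ on $\iv1n$, extended by $\nu$. By \eqref{eq:Q}, the distance between $P_x$ and $P_{x+1}$ is $|\Delta(x)|$. Hence the distance between $P_n$ and $\mu_\infty$ is at most $\sum_{x\ge n}|\Delta(x)|$. The claim now follows from \eqref{eq:Nerror} and \eqref{eq:Dinf}.
\end{proof}

The same argument with monotone events shows that $\cD(m)$ is nondecreasing in $a\in[1/b,b)$.

\subsection{An upper bound from one-point functions}

\begin{lemma}\label{lem:upper}
For all $m\ge0$,
\[
|\Delta(m)|\le\cD(m)\le\sum_{k\ge1}|\Delta(m+k-1)|\min\Big\{1,\frac1{2\sqrt{\chi k}}\Big\}.
\]
In particular, if $|\Delta(m+k)|\le U\theta^k$ for all $k\ge0$, then $\cD(m)\lesssim\Xi\,U$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:Dinf}. For the upper bound, relabel a finite window starting at $m+1$ as $\iv1n$, and let $f$ be the density of $\mu_\infty$ there. Replacing $f$ by $2-f$ if necessary, we may assume that $f$ is nondecreasing for $\preceq$. Then so is $g=\mathbf 1_{\{f>1\}}$. For a function $\phi$, put
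\[
M_k\phi=\nu(\phi\mid\tau_k=1,\tau_{k+1},\dots,\tau_n)-\nu(\phi\mid\tau_k=0,\tau_{k+1},\dots,\tau_n).
\]
Revealing the sites from right to left, we see that the distance on this window equals
\[
\Cov_\nu(f,g)=\chi\sum_{k=1}^n\nu(M_kf\cdot M_kg).
\]
Here $M_kf\ge0$, $\chi\,\nu(M_kf)=|\Delta(m+k-1)|$ and $0\le M_kg\le1$.

Fix $\tau_{k+1},\dots,\tau_n$, and view $g$ as a function of the first $k$ sites. The numbers $i_j=\Cov_\nu(g,\tau_j)/\chi$ satisfy $i_1\ge\dots\ge i_k=M_kg$, because moving a particle to the left does not decrease $g$. Bessel's inequality gives $\chi\sum_ji_j^2\le\operatorname{Var}_\nu(g)\le1/4$. Hence $M_kg\le(4\chi k)^{-1/2}$, which proves the upper bound. The last claim holds since $\Xi\asymp\min(\xi,\sqrt{\xi/\chi})$.
\end{proof}

\subsection{A lower bound from the particle count}

Let $\ell=\lceil\xi\rceil$ and $\varsigma=\sqrt{1+\chi\ell}$, so that $\ell/\varsigma\asymp\Xi$. For a given $m$, put $S_n=\varsigma^{-1}\sum_{y=m+1}^n(\tau_y-\rho)$ and
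\begin{align*}
H(m)&=\big|\mu_\infty(\arctan S_{m+\ell})-\nu(\arctan S_{m+\ell})\big|,\\
\Gamma(m)&=\sup\big\{-\mu_M^{(a,qb,c,0)}(S_n):\ m\le n\le m+\ell,\ M\ge n\big\}\ge0 .
\end{align*}

\begin{lemma}\label{lem:lower}
For all $m\ge0$,
\[
\cD(m)\gtrsim H(m)\gtrsim\frac{\Xi\,|\Delta(m+\ell)|}{\big(1+\Xi|\Delta(m)|+\Gamma(m)\big)^2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $g=\arctan S_{m+\ell}$ is bounded. Let $W_n$ be the increase of $\nu(g\mid\tau_1,\dots,\tau_{n+1})$ when $\tau_{n+1}$ changes from $0$ to $1$. Telescoping along the measures $P_n$ and using \eqref{eq:Q}, we get
\[
\nu(g)-\mu_\infty(g)=\sum_{n=m}^{m+\ell-1}\Delta(n)\,Q_n(W_n).
\]
We have $\arctan'(x)\ge(1+|x|)^{-2}$ and $\nu(|S_{m+\ell}-S_{n+1}|)\le1$. Jensen's inequality therefore gives $W_n\ge\varsigma^{-1}(3+|S_n|)^{-2}$, and then
\[
Q_n(W_n)\ge\varsigma^{-1}\big(3+Q_n(|S_n|)\big)^{-2}.
\]
Let $\mu^+$ be the stochastically larger of $\nu$ and $\mu_\infty$. By Lemma~\ref{lem:N} and monotonicity in $b$, it dominates every $\mu_M^{(a,qb,c,0)}$, and hence $Q_n$. Coupling both $Q_n$ and $\nu$ below $\mu^+$ gives
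\[
Q_n(|S_n|)\le\nu(|S_n|)+2\mu^+(S_n)-Q_n(S_n)\lesssim1+\Xi|\Delta(m)|+\Gamma(m).
\]
Since $\Delta$ has constant sign and $|\Delta|$ is nonincreasing, the claim follows.
\end{proof}

\section{Identities for the density profile}\label{sec:identities}

When $a$ varies and the other parameters are fixed, we indicate it by a superscript, as in $\mu^a=\mu_\infty$ and $\Delta^a$. Let $\Theta$ be the shift that deletes the first site.

For $0\le a<1/b$, let $X_a$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with ratios $w/w_{q^ja}$, $j\ge0$. A ratio is $0$ if $q^ja=0$. For $0<t<1$ we have $w/(w_{t/b}-w)\le4t/(1-t)^2\le4/\log^2t$. Hence $\E X_a<\infty$, and
\begin{equation}\label{eq:EX}
\E X_{t/b}\le\sum_{j\ge0}\frac4{(\log(1/t)+j\eps)^2}\lesssim\frac1{\eps\log(1/t)}\le\frac1{\eps^2}\qquad\text{for }0<t\le q .
\end{equation}

\subsection{Changing the left reservoir}

\begin{lemma}\label{lem:left}
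The following hold.
\begin{enumerate}
\item[(i)] For $0<a<b$ and $p=w_a/w$, we have $\Theta\mu^a=p\mu^a+(1-p)\mu^{qa}$.
\item[(ii)] For $a<1/b$, we have $\mu^a=\E[\Theta^{X_a}\mu^0]$.
\item[(iii)] Let $\psi(s)=\frac{s(1-bc)}{(b-s)(1-sc)}$. For $0\le a<b$,
\[
\sum_{x\ge0}\Delta^a(x)=\sum_{j\ge0}\big(\psi(q^ja)-\psi(q^j/b)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the identities \eqref{eq:left} gives $\Phi_0^a(\bC u)=w_a\Phi^a_0(u)+(w-w_a)\Phi_0^{qa}(u)$, where the last coefficient is found by taking $u=1$. This is (i).

If $0<a<1/b$, then $p>1$, and (i) reads $\mu^a=p^{-1}\Theta\mu^a+(1-p^{-1})\mu^{qa}$. So $\mu^a$ is $\mu^{qa}$ shifted by a geometric variable with ratio $1/p$. Iterating, and using that $\Phi_0^a$ is continuous at $a=0$, gives (ii).

Let $\Sigma(a)=\sum_x\Delta^a(x)$. Each $\Delta^a(x)$ is continuous and monotone in $a$, so $\Sigma$ is continuous on $[0,b)$ by dominated convergence. Summing the one-point functions in (i) gives $(1-p)(\Sigma(a)-\Sigma(qa))=\Delta^a(0)$. Since $1-p=(b-a)(ab-1)/(abw)$, we get $\Sigma(a)-\Sigma(qa)=\psi(a)$, which holds at $a=1/b$ as well by continuity. Hence $\Sigma(a)=\Sigma(0)+\sum_j\psi(q^ja)$. Now (iii) follows from $\Sigma(1/b)=0$.
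\end{proof}

Let $\bP_k=\prod_{i<k}(\be-b_i^{-1})$. By \eqref{eq:right},
\begin{equation}\label{eq:F}
F_k(x):=w^{-x-k}\Phi_0(\bC^x\bP_k)=w^{-x-k}K_0\cdots K_{k-1}\Phi_k(\bC^x).
\end{equation}
Thus $F_1=\Delta$, and $F_k$ has constant sign by Lemma~\ref{lem:mix}. Moreover, $F_k(x)$ is the mean under $\Theta^x\mu^a$ of a function that does not depend on $a$. Lemma~\ref{lem:left}(ii) therefore gives $|F_k^a(x)|=\E|F_k^0(x+X_a)|$ for $a<1/b$. If $|F_k^0|$ is nonincreasing, then Markov's inequality yields
\begin{equation}\label{eq:compare}
|F_k^a(x+\lceil2\E X_{a_0}\rceil)|\le2|F_k^{a_0}(x)|\qquad\text{for all }a,a_0<1/b\text{ and }x\ge0 .
\end{equation}
This always applies for $k=1$.

\subsection{Relation to the partition function}

Let $\bar Z_\infty$ be the limit in \eqref{eq:Zlim}. By \eqref{eq:Zsum},
\begin{equation}\label{eq:T}
T(m):=1-\frac{\bar Z_m}{\bar Z_\infty}=\frac{(1-ac)K_0}{w\bar Z_\infty}\sum_{n\ge m}\frac{Z'_n}{w^n}.
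\end{equation}

\begin{lemma}\label{lem:T}
We have $\cD(m)\le|T(m)|$ and $\Delta(m)=v\,\E\,T(m+X_{q/b})$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dinf} we may take $d=0$. Iterating \eqref{eq:right} gives
\[
\bar Z_N\mu_N=\bar Z_m\,\mu_m\otimes\nu+(\bar Z_N-\bar Z_m)P,
\]
where $P$ is a probability measure because all increments of $\bar Z$ have the same sign. Restricting to $\iv{m+1}N$ and letting $N\to\infty$ proves the first claim.

Separating the factor $j=0$ of $G_{1/b}$, we find
\[
G_{1/b}(wz)=\frac{b}{w\,(q,qb^{-2})_\infty}\cdot\frac{\E z^{X_{q/b}}}{1-z}.
\]
Inserting the coefficients into \eqref{eq:mix} and comparing with \eqref{eq:T} gives
\[
\Delta(m)=\frac{b\,\bar Z_\infty}{w(1-ac)(q,qb^{-2})_\infty\,\cN_1(1/b)}\;\E\,T(m+X_{q/b}).
\]
By \eqref{eq:Zlim}, the prefactor equals $b(1-b^{-2})/w=v$.
\end{proof}

\section{Approximation of the stationary measure}\label{sec:main}

We divide the high density phase into three regimes:
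\begin{itemize}
\item[(W)] $q\ge1/3$ and $q^8b\ge1$;
\item[(L)] $q<1/3$ and $b\ge8$;
\item[(S)] all other parameters.
\end{itemize}
We have $1-\theta=v^2$ if $qb\le1$, and $1-\theta=\eps(qb^2-1)/(q(1+b)^2)$ otherwise. Also $v\asymp\min(1,\log b)$. This gives the following relations.
\begin{itemize}
\item In (S), we have $b\le3^8$, $v\lesssim\eps$, $\xi\asymp v^{-2}$ and $\Xi\asymp v^{-1}$.
\item In (W), we have $\omega:=v/\eps\gtrsim1$, $\xi\asymp(\eps v)^{-1}$ and $v\Xi\asymp\min(\eps^{-1},\sqrt{b\omega})$.
\end{itemize}
In both regimes $\theta\gtrsim1$ and $v\Xi\gtrsim1$. Hence
\begin{equation}\label{eq:tstar}
\Xi\theta^{t_*}\asymp1/v\qquad\text{in (S) and (W).}
\end{equation}
Theorem~\ref{thm:main} is the union of Propositions~\ref{prop:S}, \ref{prop:W} and \ref{prop:coex} below.

\subsection{Strong asymmetry}

In (S) we have $|\Delta(0)|\asymp|ab-1|$. Moreover, Lemma~\ref{lem:left}(iii) gives
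\begin{equation}\label{eq:mass}
\sum_{x\ge0}|\Delta^{q/b}(x)|=\psi(1/b)\lesssim1/v .
\end{equation}
We first show that $\Delta$ varies slowly on the scale $\xi$ once it is smaller than $v$.

\begin{lemma}\label{lem:harnack}
Assume {\rm(S)} and let $L\ge1$. For $x\ge0$ and $0\le y\le L\xi$,
\[
|\Delta(x+y)|\ge c_L\min\{v,|\Delta(x)|\},
\]
where $c_L>0$ depends only on $L$.
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $L$. We distinguish three cases.

\smallskip\noindent\textbf{Case 1.} Assume $qab\ge1$. By Lemma~\ref{lem:ratio}, $\Delta(x+y)/\Delta(x)\ge(4/w)^y=(1-v^2)^y\gtrsim1$.

\smallskip\noindent\textbf{Case 2.} Assume $qab<1$ and $b^{-2}\le a\le1$. By Lemma~\ref{lem:ratio}, the sequence $f(x)=\Delta(x)/\Delta(0)$ is log-convex, with successive ratios in $[1/w,\theta]$. The function $\psi$ is increasing, and $\psi'(s)\ge s/(b-s)^2\gtrsim\xi$ on $[b^{-2},1]$. Lemma~\ref{lem:left}(iii) therefore gives
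\[
\sum_xf(x)\ge\frac{|\psi(a)-\psi(1/b)|}{|\Delta(0)|}\ge c_0\xi
\]
for an absolute $c_0>0$. Put $y_0=\lceil c_0\xi/4\rceil$. If $y_0=1$, then $f(y_0)\ge1/w\gtrsim1$. Otherwise $y_0\le c_0\xi/2$, and the bound $\sum_xf(x)\le y_0+\xi f(y_0)$ gives $f(y_0)\ge c_0/2$. By log-convexity, $f(x+y)/f(x)\ge f(y_0)^{\lceil y/y_0\rceil}\gtrsim1$.

\smallskip\noindent\textbf{Case 3.} Assume $qab<1$ and $a\notin[b^{-2},1]$. Let $a'$ be the nearer endpoint of this interval. Then $|\Delta^a|\ge|\Delta^{a'}|$ and $|\Delta^{a'}(0)|\asymp v$. By the first two cases,
\begin{equation}\label{eq:early}
|\Delta(y)|\gtrsim v\qquad\text{for }y\lesssim\xi .
\end{equation}
We claim that $|\Delta(x_1)|\lesssim v$ for some $x_1\lesssim\xi$. If $a>1$, take $x_1=0$. If $a<b^{-2}$, put $a_0=\min(q,1/b)/b$. Then $|\Delta^{a_0}(\ell)|\lesssim v$. Indeed, this follows from the value of $\Delta^{a_0}(0)$ if $a_0=b^{-2}$, and from \eqref{eq:mass} if $a_0=q/b$. The claim now follows from \eqref{eq:compare} and \eqref{eq:EX}.

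For $x\le x_1$, the lemma is \eqref{eq:early}. For $x>x_1$, log-convexity and \eqref{eq:early} give $\Delta(x+y)/\Delta(x)\ge\Delta(x_1+y)/\Delta(x_1)\gtrsim1$.
\end{proof}

\begin{proposition}\label{prop:S}
In {\rm(L)} and {\rm(S)}, we have $\cD(m)\asymp\min\{1,|\Delta(m)|/v\}\asymp\cE(m)$.
\end{proposition}

\begin{proof}
In (L) we have $\theta<1/2$, so $t_*=0$ and $\Xi\asymp v\asymp1$. By \eqref{eq:EX}, $\PP(X_{q/b}=0)\ge\exp(-\E X_{q/b})\gtrsim1$. Lemma~\ref{lem:T} then gives $|\Delta(m)|\le\cD(m)\le|T(m)|\lesssim|\Delta(m)|$.

Assume (S) from now on. Then $t_*\lesssim\xi$, and the second relation follows from \eqref{eq:tstar} and Lemma~\ref{lem:harnack}. We prove the first relation in two steps.

\smallskip\noindent\textbf{Step 1.} We prove the upper bound. If $qab<1$ and $a\le1$, then $\Delta(x+1)/\Delta(x)\le\theta$, and Lemma~\ref{lem:upper} applies.

For the other cases, put $x_2=\lceil2\E X_{q/b}\rceil\lesssim\xi$. Lemma~\ref{lem:T} and Markov's inequality give
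\[
v\,|T(x+x_2)|\le2|\Delta(x)|\qquad\text{for all }x\geq 0.
\]
Suppose that $qab\ge1$. Then $Z'_{n+1}\ge4Z'_n$, as in the proof of Lemma~\ref{lem:ratio}. By \eqref{eq:T}, $\cD(m)\le T(m)\lesssim T(m+x_2)\lesssim\Delta(m)/v$.

Suppose finally that $a>1$. For $m\ge x_2$, Lemma~\ref{lem:harnack} gives $\cD(m)\le\min\{1,2\Delta(m-x_2)/v\}\lesssim\Delta(m)/v$. For $m<x_2$, the same lemma and $\Delta(0)\gtrsim v$ give $\Delta(m)\gtrsim v$, so there is nothing to prove.

\smallskip\noindent\textbf{Step 2.} We prove the lower bound. By monotonicity in $a$ and particle-hole duality,
\[
\mu_M^{(a,qb,c,0)}(\tau_y)\ge\mu_M^{(b,qb,c,0)}(\tau_y)=1-\mu_M^{(qb,b,0,c)}(\tau_{M+1-y})\ge1-\mu_M^{(q/b,b,0,c)}(\tau_{M+1-y}).
\]
By Lemma~\ref{lem:N}, it follows that $\rho-\mu_M^{(a,qb,c,0)}(\tau_y)\le v+|\Delta^{q/b}(M-y)|$, where the last profile is taken with $c=0$. Summing over $y$ and using \eqref{eq:mass}, we get
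\[
\Gamma(m)\lesssim(v\ell+1/v)/\varsigma\lesssim1\qquad\text{for all }m.
\]
Let $m'\ge m$ be minimal with $|\Delta(m')|\le v$. Lemma~\ref{lem:harnack} gives $|\Delta(m'+\ell)|\gtrsim\min\{v,|\Delta(m)|\}$. By Lemma~\ref{lem:lower}, $\cD(m)\ge\cD(m')\gtrsim\min\{1,|\Delta(m)|/v\}$.
\end{proof}

\subsection{Weak asymmetry away from the coexistence line}\label{sec:W}

In this subsection we assume (W) and $a\le q^4b$. Put $\theta_k=w_{b_{k+1}}/w_{b_k}$, so that $\theta_0=\theta$. For $k\le2$ we have $1-\theta_k\asymp1/\xi$. The second derivative of $y\mapsto\log w_{e^y}$ is $2/w_{e^y}$, so
\begin{equation}\label{eq:thetas}
|\log(\theta_k/\theta)|\lesssim\frac{\eps^2}{b}\asymp\frac1{\xi b\omega},\qquad\text{and hence}\qquad\theta_k^x\asymp\theta^x\quad\text{for }x\lesssim\xi\log(2+b\omega).
\end{equation}

For $k\geq1$, let $\zeta_k(x)=\Phi_k(\bC^x)/w_{b_k}^x>0$. Then $\Delta(x)=\Delta(0)\theta^x\zeta_1(x)$. By \eqref{eq:C},
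\begin{equation}\label{eq:hier}
\zeta_k(x+1)-\zeta_k(x)=\frac{(1-q^k)K_k}{w_{b_k}}\,\theta_k^x\,\zeta_{k+1}(x).
\end{equation}
Thus $\zeta_k$ is monotone, with $\zeta_k(0)=1$. Whenever $b_k>\max(1,a)$, \eqref{eq:mix} and \eqref{eq:Zlim} show that its limit is
\begin{equation}\label{eq:Ak}
A_k=\frac{(b_k^{-2},ac)_\infty}{(a/b_k,c/b_k)_\infty}\cdot\frac{G_{1/b}(w_{b_k})}{\cN_k(1/b)}=\frac{(b_k^{-2},ac)_k}{(a/b_k,c/b_k)_k}.
\end{equation}
In particular, $A=\Delta(0)A_1$. Put
\[
\Lambda=\frac{v(1-ac)}{1-a/b},\qquad\kappa=\frac{1-bc}{b^2(1-ac)} .
\]
For $k\le3$, our assumptions give
\[
A_k\asymp\Lambda^k,\qquad |K_k|/w\asymp|ab_k-1|\kappa,\qquad |A|\asymp|ab-1|\kappa\Lambda .
\]
It follows that $|A|\lesssim v$ if $ab<1$. If $ab>1$, then $(ab-1)/b^2\lesssim v$ and $1-a/b\ge\eps$. In both cases,
\begin{equation}\label{eq:Abound}
|A|\lesssim vb\omega\qquad\text{and}\qquad\Xi|A|\lesssim(b\omega)^{3/2}.
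\end{equation}

Call the parameters \emph{exceptional} if $a<b^{-2}$ and $b\le2$. In this case $1-ab_k\asymp1-a/b$, so that $|A|\asymp v$, and we put $x_0=\lceil2\E X_{b^{-2}}\rceil$. By \eqref{eq:EX}, $x_0\lesssim\xi$. In all other cases $\Lambda\gtrsim1$, and we put $x_0=0$.

\begin{lemma}\label{lem:W}
The following hold.
\begin{enumerate}
\item[(i)] For $x\ge x_0$, we have $|\Delta(x)|\lesssim|A|\theta^x$.
\item[(ii)] For $x\ge x_0$ and $k\in\{1,2\}$, we have $|\zeta_k(x)/A_k-1|\lesssim|ab_k-1|\kappa\Lambda\,\theta_k^x/v$.
\item[(iii)] For $x\ge0$, we have $|\Delta(x)|\gtrsim\min\{v,|A|\theta^x\}$.
\item[(iv)] If $\Xi|A|\theta^m\le1$, then $\Gamma(m)\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:zeta}
\zeta_k(x)\lesssim\Lambda^k\qquad\text{for }k\le3\text{ and }x\ge x_0.
\end{equation}
For non-exceptional parameters, this follows from $\zeta_k\le\max(1,A_k)$. For $a\le b^{-2}$ and $b\le2$, \eqref{eq:F} gives
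\[
|F^a_k(x)|\asymp(v/\Lambda)^k(w_{b_k}/w)^x\zeta_k(x).
\]
At the non-exceptional value $a_0=b^{-2}$, this is $\lesssim v^k(w_{b_k}/w)^x$. At $a=0$ we have $K_k<0$, so $|F_k^0|$ is nonincreasing by \eqref{eq:hier}. Hence \eqref{eq:compare} applies. Since $(w/w_{b_k})^{x_0}\lesssim1$, it proves \eqref{eq:zeta} for exceptional parameters.

Part (i) is \eqref{eq:zeta} with $k=1$. Part (ii) follows by summing \eqref{eq:hier} from $x$ to infinity, using \eqref{eq:zeta} and $\eps\xi\asymp1/v$.

For (iii), suppose first that $qab\le1$. Then $K_1\le0$, so $\zeta_1\ge A_1$ and $|\Delta(x)|\ge|A|\theta^x$. Now let $qab>1$, so that $x_0=0$. By (ii), $|\zeta_1(x)/A_1-1|\le CA\theta_1^x/v$ for an absolute $C$. Let $x_1\ge0$ be the first point at which this bound is at most $1/2$. Then $\Delta(x)\ge A\theta^x/2$ for $x\ge x_1$. By \eqref{eq:Abound}, $x_1\lesssim\xi\log(2+b\omega)$. If $x_1>0$, then \eqref{eq:thetas} gives $A\theta^{x_1}\gtrsim v$. Hence $\Delta(x)\ge\Delta(x_1)\gtrsim v$ for $x<x_1$.

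For (iv), let $\rho'$ and $\Delta'$ be the density and the deviation with $qb$ in place of $b$. By Lemma~\ref{lem:N},
\[
\Gamma(m)\lesssim\Xi(\rho-\rho')+\Xi\max\{\Delta'(m),0\}.
\]
The first term is $\lesssim\sqrt{b\xi}\,\eps/b\lesssim1$. The second vanishes unless $qab>1$. In that case, apply \eqref{eq:hier} and \eqref{eq:Ak} with $qb$ in place of $b$. The corresponding limit $A_1'$ is of order $\Lambda\gtrsim1$, so
\[
\Delta'(x)\le\Delta'(0)\max(1,A_1')\,\theta_1^x\lesssim A\theta_1^x .
\]
Let $m_1\le m$ be the first point with $\Xi A\theta^{m_1}\le1$. By \eqref{eq:Abound} and \eqref{eq:thetas}, $\theta_1^{m_1}\asymp\theta^{m_1}$. Hence $\Xi\Delta'(m)\le\Xi\Delta'(m_1)\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:W}
Assume {\rm(W)} and $a\le q^4b$. Then $\cD(m)\asymp\min\{1,\Xi|A|\theta^m\}\asymp\cE(m)$. If $ab>1$, then also $H(m)\asymp\cE(m)$.
\end{proposition}

\begin{proof}
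For $m\ge x_0$, the upper bound on $\cD(m)$ follows from Lemmas~\ref{lem:upper} and \ref{lem:W}(i). If $m<x_0$, the parameters are exceptional, so $\Xi|A|\theta^m\gtrsim v\Xi\gtrsim1$.

For the lower bound, let $m'\ge\max(m,x_0)$ be minimal with $\Xi|A|\theta^{m'}\le1$. Since $x_0\lesssim\xi$ and $v\Xi\gtrsim1$, Lemmas~\ref{lem:lower} and \ref{lem:W} give
\[
\cD(m)\ge\cD(m')\gtrsim H(m')\gtrsim\Xi|A|\theta^{m'}\gtrsim\min\{1,\Xi|A|\theta^m\}.
\]
If $ab>1$, then $p\in(0,1)$ in Lemma~\ref{lem:left}(i), so $\Theta\mu^a$ stochastically dominates $\mu^a$. Both are dominated by $\nu$. Hence $H$ is nonincreasing, and $H(m)\ge H(m')$.

It remains to compare with $\cE(m)$. Let $t=\min(m,t_*)$, so that $\Xi\theta^t\gtrsim1/v$ by \eqref{eq:tstar}. Lemma~\ref{lem:W}(iii) gives $\cE(m)\gtrsim\min\{1,\Xi|A|\theta^m\}$. If $m-t\ge x_0$, the reverse bound follows from Lemma~\ref{lem:W}(i). Otherwise $|A|\asymp v$, and $\Xi|A|\theta^m\gtrsim v\Xi\theta^t\gtrsim1$.
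\end{proof}

\subsection{Weak asymmetry near the coexistence line}

\begin{proposition}\label{prop:coex}
Assume {\rm(W)} and $q^4b<a<b$. Then $\cD(m)\asymp\cE(m)$.
\end{proposition}

\begin{proof}
For every $a\in(q^5b,b)$, we have $a>1$ and $\Delta^a(0)\asymp v$. Put $\phi_a(x)=\Delta^a(\max(x,0))/v$ for $x\in\mathbb Z$. Then $\phi_a\lesssim1$, and $\phi_a(x)\asymp1$ for $x\le0$. By \eqref{eq:tstar}, $\cE^a(m)\asymp\phi_a(m-t_*)$. We claim that
\begin{equation}\label{eq:ind}
\cD^a(m)\lesssim\phi_a(m-t_*)\lesssim H^a(m)\qquad\text{for all }m\ge0 .
\end{equation}
This implies the proposition, because $H\lesssim\cD$. For $a\in(q^5b,q^4b]$, the claim is contained in Proposition~\ref{prop:W}. It suffices to deduce it for $a>q^4b$ from the claim for $qa$, since this step is used at most four times.

Let $p=w_a/w\in(0,1)$, and let $R$ have the law $\PP(R=j)=(1-p)p^{j-1}$, $j\ge1$. Iterating Lemma~\ref{lem:left}(i) gives
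\begin{equation}\label{eq:geo}
\Theta^m\mu^a=\PP(R>m)\,\mu^a+\E\big[\mathbf 1_{\{R\le m\}}\Theta^{m-R}\mu^{qa}\big].
\end{equation}
Taking one-point functions, we get $\phi_a(x)\asymp\E\,\phi_{qa}(x-R)$ for all $x\in\mathbb Z$. By convexity of the total variation distance,
\[
\cD^a(m)\le\PP(R>m)+\E\big[\mathbf 1_{\{R\le m\}}\cD^{qa}(m-R)\big]\lesssim\E\,\phi_{qa}(m-t_*-R).
\]
All measures in \eqref{eq:geo} are dominated by $\nu$, and the test function in the definition of $H$ does not depend on $a$. Therefore
\[
H^a(m)=\PP(R>m)H^a(0)+\E\big[\mathbf 1_{\{R\le m\}}H^{qa}(m-R)\big]\gtrsim\E\,\phi_{qa}(m-t_*-R),
\]
where we used $H^a(0)\ge H^{qa}(0)\gtrsim1$. This proves \eqref{eq:ind}.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By Lemma~\ref{lem:ratio}, the ratio $\Delta(x+1)/\Delta(x)$ converges to $w_{\max(1,a,qb)}/w_b<1$. Both claims now follow from Lemma~\ref{lem:upper}.
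\end{proof}

\section{Proofs of the applications to weak asymmetry}\label{sec:profile}

In this section, the implied constants may depend on an upper bound for $b$.

\subsection{The conditional density}

\begin{lemma}\label{lem:hidden}
Assume $q\ge1/3$, and assume that either $ab<1$ or $ab=q^{-j}$ for some $j\in\mathbb N$. Then $\mu_\infty$ is the law of a sequence $(\tau_x)$ adapted to a filtration $(\mathcal F_x)$, such that $Y_x=\rho-\PP(\tau_{x+1}=1\mid\mathcal F_x)$ satisfies
\[
\E Y_x=\Delta(x),\qquad\E Y_x^2=(1+O(\eps))F_2(x)+O(\eps)|\Delta(x)| .
\]
\end{lemma}

\begin{proof}
The first identity holds for any such filtration. For the second, we treat the two cases separately.

\smallskip\noindent\textbf{Case 1.} Assume $ab<1$. On bounded functions of $z\in\{1,q,q^2,\dots\}$, define
\[
(\bd f)(z)=(b-cz)f(qz)+\frac zbf(z),\qquad(\be f)(z)=czf(z)+\frac{1-z}bf(z/q).
\]
The last term is absent for $z=1$. Let $\pi$ be the probability measure with $\pi(q^h)$ proportional to $(ab)^h(c/b)_h/(q)_h$. Direct substitution gives
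\[
\bd\be-q\be\bd=1-q,\qquad\bC1=w,\qquad\pi(\be+ac\,\bd)=(a+c)\pi .
\]
Hence $\Phi_0(u)=\pi(u1)$. The matrices $\bD/w$ and $\bE/w$ are nonnegative, and their sum is stochastic. They define a Markov chain $(z_x)$ started from $\pi$, which records $\tau_{x+1}=1$ on a $\bD$-step and $\tau_{x+1}=0$ on an $\bE$-step. The recorded sequence has law $\mu_\infty$. One computes
\[
Y_x=\frac{z_x(c-b^{-1})}w,\qquad(\bP_21)(z)=z^2(c-b^{-1})(c-b_1^{-1}).
\]
Hence $F_2(x)=(1+O(\eps))\E Y_x^2$ by \eqref{eq:F}, and the factor is at least $1$.

\smallskip\noindent\textbf{Case 2.} Assume $ab=q^{-j}$. Apply \eqref{eq:left} with $d=1/b$. The constant $\widetilde K$ is nonnegative for $a\in[1/b,b)$, and it vanishes at $a=1/b$. After division by $w$, the four coefficients in \eqref{eq:left} are therefore the transition probabilities of a Markov chain $(a_x)$ on $\{a,qa,\dots,1/b\}$, started at $a$, which records $\tau_{x+1}$ at each step. Given $\mathcal F_x$, the remaining sequence has law $\mu^{a_x}$. Viewing $K_0$ and $K_1$ as functions of $a$, we get
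\[
Y_x=K_0(a_x)/w\ge0,\qquad F_2(x)=\E[K_0(a_x)K_1(a_x)]/w^2 .
\]
The claim follows since $K_1=K_0+O(\eps)$.
\end{proof}

\subsection{The cutoff profile}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The hypothesis gives $\omega\to\infty$ and $\eps=o(1-a/b)$. In particular, Section~\ref{sec:W} eventually applies, and $\sigma_m\asymp\Xi|A|\theta^m$ with $\Xi\asymp\sqrt\xi$. It suffices to show that $\cD(m)\to\erf(\sigma/(2\sqrt2))$ along any subsequence and choice of $m$ for which $\sigma_m\to\sigma\in[0,\infty]$.

The case $\sigma=0$ follows from Proposition~\ref{prop:W}. The case $\sigma=\infty$ follows from the finite case, because $\cD$ is nonincreasing and $\theta\to1$. So let $0<\sigma<\infty$.

\smallskip\noindent\textbf{Step 1.} We reduce to the setting of Lemma~\ref{lem:hidden}. We have
\begin{equation}\label{eq:scale}
|A|\theta^m\asymp\xi^{-1/2}\asymp\eps\sqrt\omega\asymp v/\sqrt\omega .
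\end{equation}
For exceptional parameters $|A|\asymp v$, so $m\ge x_0$ eventually. By \eqref{eq:Abound}, $m\lesssim\xi\log\omega$.

We also have $\eps=o(|ab-1|)$. Indeed, if $a>1$, then $ab-1\gtrsim v$. If $a\le1$, then $\Lambda\lesssim1$, so $|ab-1|\gtrsim|A|\gtrsim\eps\sqrt\omega$.

It follows from \eqref{eq:A} that multiplying $a$ by a factor in $[q,1/q]$ changes $A$ by a factor $1+o(1)$. Recall that $\cD(m)$ is monotone in $a$ in the shock region. If $ab>1$, we may thus replace $a$ by its two neighbors of the form $q^{-j}/b$. Hence we may assume that Lemma~\ref{lem:hidden} applies.

\smallskip\noindent\textbf{Step 2.} We compare $\mu_\infty$ with the product measure $\widehat\nu$ that has density $\rho-A\theta^x$ at site $x+1$, for $x\ge m$.

By \eqref{eq:thetas}, $(\theta_k/\theta)^m\to1$ and $(1-\theta_k)/(1-\theta)\to1$ for $k\le2$. By Step 1 and \eqref{eq:Ak}, $K_1/K_0\to1$ and $A_2/A_1^2\to1$. For $x\ge m$, the error in Lemma~\ref{lem:W}(ii) is $O(|A|\theta^m/v)$, which tends to $0$ by \eqref{eq:scale}. Thus, uniformly in $x\ge m$,
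\[
\Delta(x)=(1+o(1))A\theta^x,\qquad F_2(x)=(1+o(1))A^2(\theta\theta_1)^x .
\]
Both $\sum_{x\ge m}A^2\theta^{2x}$ and $\sum_{x\ge m}A^2(\theta\theta_1)^x$ tend to $\chi\sigma^2$. Moreover, $\eps\sum_{x\ge m}|\Delta(x)|\lesssim\eps\sqrt\xi\to0$. Expanding the square and using Lemma~\ref{lem:hidden}, we conclude that
\begin{equation}\label{eq:L2}
\sum_{x\ge m}\E(Y_x-A\theta^x)^2\longrightarrow0 .
\end{equation}
The relative entropy of $\ber(p)$ with respect to $\ber(p')$ is at most $(p-p')^2/(p'(1-p'))$. By the chain rule and Jensen's inequality, the relative entropy of $\mu_\infty$ with respect to $\widehat\nu$ on the sites beyond $m$ is at most a constant times the sum in \eqref{eq:L2}. By Pinsker's inequality, their total variation distance on these sites tends to $0$.

\smallskip\noindent\textbf{Step 3.} We compute the distance between $\widehat\nu$ and $\nu$. The perturbations $A\theta^x$, $x\geq m$, tend to $0$ uniformly, and the sum of their squares tends to $\chi\sigma^2$. By a Taylor expansion and the Lindeberg central limit theorem, $\log(d\widehat\nu/d\nu)$ converges in law under $\nu$ to $\sigma\mathcal Z-\sigma^2/2$, where $\mathcal Z$ is standard normal. Hence the distance $\nu\big((1-d\widehat\nu/d\nu)_+\big)$ converges to
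\[
\E\big(1-e^{\sigma\mathcal Z-\sigma^2/2}\big)_+=\erf\Big(\frac{\sigma}{2\sqrt2}\Big).
\]
Together with Step 2 and \eqref{eq:Dinf}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
As $q\to1$ with $a,b,c$ fixed, we have
\[
\theta=1-v\eps+O(\eps^2),\qquad A\longrightarrow A_*:=\frac{v(ab-1)(1-bc)}{(b-a)(b-c)} .
\]
Thus $\theta^m=(1+o(1))\sqrt\eps\,e^{-s}$ and $\sigma_m\to|A_*|e^{-s}/\sqrt{2\chi v}$. By Theorem~\ref{thm:profile}, $\cD(m)$ converges to the stated limit. By Lemma~\ref{lem:W}(i), the error term in Proposition~\ref{prop:finite} is $O(\eps^{-2}\theta^n)=O(\eps)$.
\end{proof}

\end{document}
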